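# Strongly simple kernels and the Bondal–Orlov criterion in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, an integral functor on a projective variety is fully faithful exactly when its kernel is strongly simple. This fails in characteristic $p$ and for nonreduced schemes. We determine what strong simplicity means for arbitrary proper flat schemes over a separated Noetherian base. A kernel is strongly simple if and only if its functor is a Brauer-twisted pushforward along a finite flat universal homeomorphism, followed by a fully faithful functor. We deduce exactly which schemes satisfy the unmodified criterion. For example, it holds in every characteristic other than 2 on any connected proper scheme with an ordinary double point.

## 1. Introduction

### 1.1. Setting

Let $S$ be a separated Noetherian scheme. Let $X$ and $Y$ be proper flat $S$-schemes, with $X$ connected. We write $D(-)$ for the unbounded derived category of quasi-coherent sheaves, and a subscript $c$ indicates coherent cohomology. Functors between derived categories are derived.

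Fix $K\in D^b_c(X\times_SY)$, with integral functor $\Phi=\Phi_K\colon D(X)\to D(Y)$. Call $K$ *$X$-perfect* if it has finite Tor-dimension over $X$ ("finite homological dimension" in [HLS09]), and similarly for $Y$.

**Standing assumption.** $K$ is $X$-perfect *or* $Y$-perfect.

The first alternative says that $\Phi$ preserves $D^b_c$, and the second that it preserves perfect complexes [GL, Cor. 1.4].

A *geometric fibre* $X_s$ is the base change of $X$ to an algebraic closure $k$ of a residue field of $S$. A *point* of $X$ will mean a closed point $x$ of a geometric fibre. Let $\Phi_s$ be the induced functor on the fibre, and put $K_x=\Phi_s(k(x))$.

A *Koszul object* $P_z$ at a point $z$ is the Koszul complex of a sequence $a_1,\dots,a_{n(z)}$ generating an $\mathfrak m_z$-primary ideal of $\mathcal O_{X_s,z}$. We regard it as a perfect complex on $X_s$ supported at $z$.

**Definition 1.1.** The kernel $K$ is *orthogonal* if on each geometric fibre there are Koszul objects $P_z$ such that
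$$\operatorname{Hom}^i(\Phi_sP_z,K_x)=0\quad\text{unless } z=x \text{ and } 0\le i\le n(z).$$
A point $x$ is *simple* if $\operatorname{Hom}(K_x,K_x)=k$. The kernel is *strongly simple* if it is orthogonal and every point is simple.

For smooth varieties one can take $P_z=k(z)$, which gives the conditions of Bondal and Orlov. Systems of parameters give those of [HLS09, Def. 3.3] and [Sa, Def. 2.1] for varieties.

If $S$ is of finite type over a field, it suffices to consider fibres over closed points. The proofs use only that every nonempty locally closed subset of a finite type $S$-scheme meets one of the fibres considered.

### 1.2. Previous results

Over an algebraically closed field of characteristic zero, strong simplicity is known to be equivalent to full faithfulness in the following cases.

- $X$ and $Y$ are smooth and projective: Bondal–Orlov [BO] and Bridgeland [Br].
- $X$ is projective, integral and Cohen–Macaulay, and $K$ is perfect over both factors: Hernández Ruipérez, López Martín and Sancho de Salas [HLS09, Thm. 3.6]. Their Theorem 3.11 is a relative version.
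- The same without the Cohen–Macaulay hypothesis: Sancho de Salas [Sa, Thm. 2.2].

There are also versions for quasi-projective schemes [LM] and for smooth Deligne–Mumford stacks in characteristic zero [LP, HP]. For kernels perfect over both factors, full faithfulness can be checked on fibres over general bases [GLMP, GL].

In characteristic $p$ the criterion is false, because of Frobenius pushforward [HLS07, Rem. 1.25]. The substitutes [HLS09, Thm. 3.8] and [Sa, Thm. 2.4] replace simplicity by a different hypothesis, such as $\operatorname{Hom}(\Phi\mathcal O_X,K_x)=k$. To my knowledge, the strongly simple kernels that are not fully faithful have not been described, and the schemes on which the original criterion holds have not been determined. We settle both questions.

### 1.3. Results

**Definition 1.2.** A *radicial datum of degree $r$* on $X$ consists of:

- a finite flat universal homeomorphism $f\colon X\to X'$ of degree $r$ onto a proper flat $S$-scheme;
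- an Azumaya algebra $\mathcal B$ on $X'$, with an $\mathcal O_{X'}$-algebra map $f_*\mathcal O_X\to\mathcal B$ making $\mathcal B$ a locally free right $f_*\mathcal O_X$-module of rank $r$.

Write this right module as $f_*\mathcal W$, where $\mathcal W$ is a vector bundle on $X$. Left multiplication gives a map of Azumaya algebras of rank $r^2$, hence an isomorphism
$$f^*\mathcal B\cong\mathcal End(\mathcal W).\tag{1}$$
Let $D(X',\mathcal B)$ be the derived category of left $\mathcal B$-modules. The *twisted pushforward* is
$$F\colon D(X)\to D(X',\mathcal B),\qquad F(N)=f_*(\mathcal W\otimes N)=\mathcal B\otimes_{f_*\mathcal O_X}f_*N .$$

**Theorem A.** *The following are equivalent.*

*(a) $K$ is strongly simple.*

*(b) There is a radicial datum on $X$ and an $S$-linear factorization*
$$\Phi\colon\ D(X)\xrightarrow{\ F\ }D(X',\mathcal B)\xrightarrow{\ \Psi\ }D(Y)$$
*in which $\Psi$ is fully faithful and preserves colimits.*

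*The datum is unique up to isomorphism. Its degree is $r=\dim_k\operatorname{Hom}(\Phi_s\mathcal O_{X_s},K_x)$ for any point $x$, and $\Phi$ is fully faithful if and only if $r=1$. If $K$ is $X$-perfect, then $\Psi$ preserves $D^b_c$.*

The next theorem needs simplicity at only one point of one fibre. For a Noetherian ring $A$, let $\overline G_0(A)$ be the Grothendieck group of finite $A$-modules modulo the class of $A$.

**Theorem B.** *Let $K$ be orthogonal, let $x\in X_s(k)$ be a simple point, and put $p=\operatorname{char}k$. Then $\Phi$ is fully faithful if any one of the following holds.*

*(i) The map $\operatorname{Ext}^1(k(x),k(x))\to\operatorname{Ext}^1(K_x,K_x)$ is injective.*

*(ii) $p=0$, and the multiplicities of the irreducible components of $X_s$ through $x$ have greatest common divisor $1$.*

*(iii) $x$ is an ordinary double point of $X_s$ of dimension $d\ge1$, and either $p\ne2$ or $d=1$.*

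*(iv) $p>0$ and $A=\widehat{\mathcal O}_{X_s,x}\cong k[[t_0,\dots,t_d]]/(g)$ with $d\ge1$, where the Tjurina number $\tau=\dim_kA/(\partial_0g,\dots,\partial_dg)$ is less than $p$ and $\overline G_0(A)[1/p]\ne0$.*

*Conversely, if $\Phi$ is fully faithful, then $K$ is strongly simple and (i) holds at every point.*

Part (ii) contains [HLS09, Thm. 3.6] and [Sa, Thm. 2.2]. It removes projectivity, irreducibility and one of the two perfectness hypotheses, and it needs at most one reduced point. Parts (iii) and (iv) prove the original criterion in positive characteristic, with no additional condition on the kernel.

Every degree of freedom in Theorem A actually occurs. Here $\operatorname{Br}$ denotes the group of classes of Azumaya algebras.

**Theorem C.** *Let $f\colon X\to X'$ be a finite flat universal homeomorphism of proper flat $S$-schemes, and let $\alpha\in\operatorname{Br}(X')$ satisfy $f^*\alpha=0$. There is a Severi–Brauer scheme $Y\to X'$ and a strongly simple kernel on $X\times_SY$, perfect over both factors, whose datum is $(f,\mathcal B)$ with $[\mathcal B]=\alpha$.*

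*Consequently, "strongly simple implies fully faithful" holds on $X$, for all $Y$ and $K$, if and only if $X$ admits no such $f$ of degree greater than $1$.*

**Corollary D.** *Let $S=\operatorname{Spec}k$, with $k$ algebraically closed of characteristic $p>0$, and let $K$ be strongly simple.*

*(1) If $X$ is a smooth curve, then $\Phi\simeq\Psi_0\circ\mathrm{Fr}^e_*(\mathcal L\otimes-)$. Here $\mathcal L$ is a line bundle, $\mathrm{Fr}^e$ is an iterated relative Frobenius with $e\geq 0$, and $\Psi_0$ is fully faithful.*

*(2) Suppose $Y$ is smooth and connected, $K$ is $X$-perfect, and $K_x\otimes\omega_Y\cong K_x$ for all $x$. Then $\Psi\colon D^b_c(X',\mathcal B)\to D^b_c(Y)$ is an equivalence.*

Thus for smooth curves Frobenius is the only counterexample. Part (2) is the characteristic $p$ form of Bridgeland's equivalence criterion.

### 1.4. Method

Let $R$ be the right adjoint of $\Phi$. Following [BO, Br, HLS09], we first show that the kernel of $R\Phi$ is a flat sheaf supported on the diagonal. The use of Koszul complexes here comes from [Sa], and the proof of B(i) is Bridgeland's argument.

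The characteristic zero proofs then use generic smoothness. We use instead the multiplication of the monad $R\Phi$, which makes its kernel a sheaf of rings. The Artin–Procesi theorem shows that simplicity forces this sheaf to be Azumaya. Its centre is $\mathcal O_{X'}$.

## 2. The monad of $\Phi$

We regard derived categories as stable ∞-categories, and "$S$-linear" means $\operatorname{Perf}(S)$-linear. Below, $Z_1$ and $Z_2$ are proper flat $S$-schemes. We use three standard facts.

**(F1)** The assignment $M\mapsto\Phi_M$ identifies $D(Z_1\times_SZ_2)$ with the colimit-preserving $S$-linear functors $D(Z_1)\to D(Z_2)$. We call these functors *integral*. Composition corresponds to convolution. Restriction of kernels to a geometric fibre corresponds to $-\otimes_{D(S)}D(k)$, so it preserves adjunctions between integral functors [BFN, Thm. 1.2].

**(F2)** Adjoints of $S$-linear functors are canonically $S$-linear, as are the units and counits. This holds because perfect complexes are dualizable; see [Pe, §2].

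**(F3)** Let $Z$ be proper over a Noetherian ring $\Lambda$, and let $N\in D(Z)$. If $\operatorname{RHom}(P,N)\in D^b_c(\Lambda)$ for all perfect $P$, then $N\in D^b_c(Z)$ [HP, Thm. 2.4].

**Lemma 2.1.** *(a) If $\Phi_M\colon D(Z_1)\to D(Z_2)$ sends perfect complexes into $D^b_c(Z_2)$, then $M\in D^b_c$.*

*(b) If an integral functor $H$ preserves perfect complexes, its right adjoint $H'$ is integral, with kernel in $D^b_c$.*

*Proof.* (a) Let $W\subset Z_2$ be an affine open. The projection $q\colon Z_1\times_SW\to Z_1$ is affine. Hence the objects $q^*P$, with $P$ perfect, generate $\operatorname{Perf}(Z_1\times_SW)$ as a thick subcategory. Since $\operatorname{RHom}(q^*P,M)=R\Gamma(W,\Phi_M(P^\vee))$, (F3) applies.

(b) As $H$ preserves compact objects, $H'$ preserves colimits. It is integral by (F1) and (F2). For perfect $P$ and $E$, linearity and adjunction give
$$\pi_*R\mathcal Hom(P,H'E)\cong\pi_*R\mathcal Hom(HP,E)\in D^b_c(S),$$
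where $\pi$ denotes the structure maps. Part (a), with target $S$, shows that $H'E\in D^b_c$. Now apply (a) to $H'$. ∎

**Lemma 2.2.** *Let $N\in D(X_s)$ have coherent cohomology, let $x$ be a point, and choose any Koszul objects $P_z$. Then $N$ is a sheaf with support in $\{x\}$ if and only if $\operatorname{Hom}^i(P_z,N)=0$ unless $z=x$ and $0\le i\le n(z)$.*

*Proof.* The complex $\operatorname{RHom}(P_z,N)$ is the Koszul cochain complex of the stalk $N_z$. This gives "only if".

For the converse, that complex is obtained from $N_z$ in $n(z)$ steps. Each step replaces a complex $C$ by the fibre $C'$ of multiplication by some $a\in\mathfrak m_z$, and there are exact sequences
$$0\to H^{i-1}(C)/aH^{i-1}(C)\to H^i(C')\to\ker\big(a\mid H^i(C)\big)\to0 .$$
If $H^i(N_z)\neq0$, Nakayama's lemma therefore gives $\operatorname{Hom}^{i+n(z)}(P_z,N)\ne0$. So all cohomology sheaves of $N$ are supported at $x$ and have finite length.

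On a nonzero module of finite length, $a$ has nonzero kernel. Hence $H^i(N_x)\ne0$ also gives $\operatorname{Hom}^i(P_x,N)\ne0$. Both $i$ and $i+n(x)$ then lie in $[0,n(x)]$, so $i=0$. ∎

Let $\mathcal E\subset D(X\times_SX)$ be the full subcategory of coherent sheaves that are flat over the first factor and set-theoretically supported in the diagonal. For $M\in D(X\times_SX)$, let $M_x=\Phi_{M_s}(k(x))$ be its derived restriction to $\{x\}\times X_s$.

**Lemma 2.3.** *An object $M\in D^-_c(X\times_SX)$ lies in $\mathcal E$ if and only if every $M_x$ is a sheaf with support in $\{x\}$.*

*Proof.* "Only if" is clear. Conversely, the derived fibres of $M$ over all closed points of the first factor are sheaves, since this can be checked after a field extension. By the local criterion for flatness, $M$ is a sheaf flat over that factor ([Br, Lemma 4.3], [HP, Lemma 3.3]). The locally closed set $\operatorname{Supp}M\setminus\Delta$ contains no closed point of any geometric fibre, so it is empty. ∎

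Let $R$ be the right adjoint of $\Phi$, and let $T=R\Phi$ be the associated $S$-linear monad.

**Proposition 2.4.** *The kernel $K$ is orthogonal if and only if $T\simeq\Phi_M$ for some $M\in\mathcal E$. In that case*
$$\operatorname{Hom}^i(\Phi_sN,K_x)\cong\operatorname{Hom}^i(N,M_x)\qquad\text{for all }N\in D(X_s).\tag{2}$$

*Proof.* We show that either of the two conditions implies that $T\simeq\Phi_M$ with $M\in D^-_c$ and that (2) holds. The equivalence then follows from Lemmas 2.2 and 2.3.

Suppose first that $K$ is $Y$-perfect. By Lemma 2.1, $R$ is integral with kernel in $D^b_c$. So $T$ has a kernel in $D^-_c$, and (2) follows by restricting the adjunction to the fibre.

Now suppose that $K$ is $X$-perfect. The functor $\Phi^t\colon D(Y)\to D(X)$ with the same kernel preserves perfect complexes. For perfect $E$ we have
$$\operatorname{RHom}(E,\Phi N)=R\Gamma\big(X,N\otimes\Phi^t(E^\vee)\big)=\operatorname{RHom}\big(\Phi^t(E^\vee)^\vee,N\big).$$
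Hence $\Phi$ preserves limits and has a left adjoint $L$, which preserves perfect complexes. The functor $L$ is integral, and its kernel is in $D^b_c$ by Lemma 2.1(a). Thus $L\Phi=\Phi_Q$ with $Q\in D^-_c$, and $T$ is right adjoint to $\Phi_Q$.

If $T$ is integral, restricting the adjunctions $L\dashv\Phi$ and $\Phi_Q\dashv T$ to the fibre gives (2). It remains to show that orthogonality makes $T$ integral with coherent bounded kernel.

Let $Q^x$ be the derived restriction of $Q$ to $X_s\times\{x\}$. Base change and the self-duality $P_z\cong P_z^\vee[n(z)]$ give
$$\operatorname{Hom}^i(\Phi_sP_z,K_x)=\operatorname{Hom}^i(\Phi_{Q_s}P_z,k(x))\cong\operatorname{Hom}^{n(z)-i}(P_z,Q^x)^* .$$
By Lemmas 2.2 and 2.3, with the factors exchanged, $Q$ is a coherent sheaf flat over the second factor. So $\Phi_Q$ preserves perfect complexes, and Lemma 2.1(b) applies to it. ∎

**Remark 2.5.** If $\Phi$ is fully faithful on $D^b_c(X)$, it is fully faithful on $D(X)$. In the $Y$-perfect case, the cone of $P\to TP$, for $P$ perfect, receives no nonzero map from a perfect complex, so it vanishes. In the $X$-perfect case, the cone of $L\Phi P\to P$ lies in $D^-_c$ and has no nonzero map to $D^b_c$, so it vanishes. In both cases one concludes by taking colimits.

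### The sheaf of rings

An object $M\in\mathcal E$ is a sheaf on the topological space $|\Delta|=|X|$. It is an $\mathcal O_X$-bimodule, with the first factor acting on the right, and $\Phi_M(N)=M\otimes_{\mathcal O_X}N$.

The subcategory $\mathcal E$ contains $\mathcal O_\Delta$ and is closed under convolution, which on $\mathcal E$ is the tensor product of bimodules. Sheaves have no negative Ext groups, so the mapping spaces of $\mathcal E$ are discrete. Thus $\mathcal E$ is an ordinary monoidal category, and we obtain:

**(F4)** An $S$-linear monad structure on $\Phi_M$, for $M\in\mathcal E$, is the same as a structure of sheaf of rings on $M$, with a homomorphism $\mathcal O_X\to M$ inducing the bimodule structure. Two such monads are equivalent exactly when their sheaves of rings are isomorphic under $\mathcal O_X$.

For orthogonal $K$, let $\mathcal O_X\to\mathcal B$ be the sheaf of rings attached to $T$. As a right module it is coherent and flat, hence locally free. Its rank is constant because $X$ is connected, and by (2) it equals
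$$r=\operatorname{length}M_x=\dim_k\operatorname{Hom}(\Phi_s\mathcal O_{X_s},K_x).$$

If $r\ge1$, the section $1$ is nonzero in every fibre of this right module, because it generates that fibre as a left $\mathcal B$-module. So $\mathcal O_X\to\mathcal B$ is locally split injective. This map is the unit of the adjunction, and therefore
$$\Phi\text{ is fully faithful}\iff r=1.\tag{3}$$

## 3. The Azumaya property

We use the following theorem of Artin [A], proved for arbitrary rings by Procesi [Pr].

**Artin–Procesi theorem.** *Let $r\geq2$. Suppose that a ring $B$ satisfies all polynomial identities of $M_r(\mathbb Z)$, and that no nonzero quotient of $B$ satisfies all polynomial identities of $M_{r-1}(\mathbb Z)$. Then $B$ is an Azumaya algebra of rank $r^2$ over its centre.*

**Lemma 3.1.** *Let $A$ be a commutative ring. Let $A\to B$ be a ring homomorphism making $B$ a finite projective right $A$-module of rank $r\ge1$. Suppose that*
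$$\theta\colon B\otimes_{\mathbb Z}A\to E:=\operatorname{End}(B_A),\qquad\theta(b\otimes a)(y)=bya,$$
*is surjective, and let $Z$ be the centre of $B$. Then:*

1. *$B$ is Azumaya of rank $r^2$ over $Z$.*
2. *$Z\subset A\subset B$, and $A$ is finite projective of rank $r$ over $Z$.*
3. *$B$ is a faithful $A\otimes_ZA$-module.*

*Proof.* As above, $A\to B$ is a split injection of right $A$-modules. If $r=1$, then $B=A$ and there is nothing to prove. Assume $r\ge2$.

Left multiplication embeds $B$ in $E$, and $E$ embeds in $\prod_{\mathfrak m}M_r(A_{\mathfrak m})$. So $B$ satisfies the identities of $M_r(\mathbb Z)$.

Let $J\subsetneq B$ be a two-sided ideal. As $\theta$ is a surjective ring homomorphism, $\theta(J\otimes A)$ is a two-sided ideal of $E$. It is proper, since its elements map $B$ into $J$. Ideals of the Azumaya $A$-algebra $E$ are extended from $A$, so this ideal lies in $\mathfrak mE$ for some maximal ideal $\mathfrak m$. We obtain a homomorphism
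$$B/J\to M_r(A/\mathfrak m)$$
whose image spans the target over $A/\mathfrak m$. Every multilinear identity of $B/J$ therefore holds in $M_r(A/\mathfrak m)$.

The standard polynomial of degree $2r-2$ is a multilinear identity of $M_{r-1}(\mathbb Z)$, by Amitsur–Levitzki. It is not an identity of $M_r(A/\mathfrak m)$, since its value on $e_{11},e_{12},e_{22},\dots,e_{r-1,r}$ is $e_{1r}$. So it is not an identity of $B/J$. The Artin–Procesi theorem now gives assertion 1.

For $z\in Z$, left multiplication by $z$ commutes with the image of $\theta$. It is therefore right multiplication by some $a\in A$, and evaluation at $1$ gives $z=a$. So $Z\subset A$. As a $Z$-module, $A$ is a direct summand of $B$, hence finite projective. Its rank is $r^2/r=r$. This proves assertion 2.

Finally, $\theta$ induces a surjection $B\otimes_ZA\to E$ of projective $A$-modules of rank $r^2$, which must be an isomorphism. The map $A\otimes_ZA\to B\otimes_ZA\cong E$ is injective, and this is assertion 3. ∎

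**Proposition 3.2.** *Let $K$ be orthogonal, with at least one simple point.*

1. *The simple points are exactly the points of an open subset $U\subset X$.*
2. *The ringed space $U'=(|U|,\text{centre of }\mathcal B|_U)$ is a flat $S$-scheme of finite type, and $\mathcal B|_U$ is an Azumaya algebra on it.*
3. *The centre lies in $\mathcal O_U$, and the resulting map $f\colon U\to U'$ is a finite flat universal homeomorphism of degree $r$.*

*If $K$ is strongly simple, then $(f,\mathcal B)$ is a radicial datum on $X$.*

*Proof.* By (2), the existence of a simple point gives $r\ge1$. Let $V=\operatorname{Spec}A\subset X$ be an affine open lying over an affine open $\operatorname{Spec}\Lambda\subset S$. Put $B=\mathcal B(V)$. The image of $\Lambda$ is central in $B$.

*Step 1: the simple locus.* Let $x\in V_s(k)$, and put $A_k=A\otimes_\Lambda k$ and $B_k=B\otimes_\Lambda k$. The left $B_k$-module
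$$W_x=B_k\otimes_{A_k}k(x)=\Gamma(X_s,M_x)$$
has dimension $r$. As an $A_k$-module it is supported at $x$. By (2),
$$\operatorname{Hom}(K_x,K_x)\cong\operatorname{Hom}_{A_k}(k(x),W_x)\cong\operatorname{End}_{B_k}(W_x).$$

Suppose $x$ is simple. Then the $A_k$-socle of $W_x$ is the line spanned by $1\otimes1$. Every nonzero $B_k$-submodule meets this socle, so it contains the generator $1\otimes1$. Hence $W_x$ is a simple $B_k$-module, and $B_k\to\operatorname{End}_k(W_x)$ is surjective by Burnside's theorem. Conversely, surjectivity of this map gives $\operatorname{End}_{B_k}(W_x)=k$.

This map has the same image as the fibre of $\theta$ at $x$. So $x$ is simple exactly when it lies outside the support of the finite $A$-module $\operatorname{coker}\theta$. This proves assertion 1, and shows that $\theta$ is surjective whenever $V\subset U$.

*Step 2: the affine quotient.* Let $V\subset U$, and apply Lemma 3.1. The ring $A$ is finite and faithfully flat of rank $r$ over the centre $Z$ of $B$. Hence $Z$ is flat over $\Lambda$, and it is of finite type by the Artin–Tate lemma.

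Since $M$ is supported on the diagonal, a power of $\ker(A\otimes_\Lambda A\to A)$ annihilates $B$. By Lemma 3.1(3), the ideal $\ker(A\otimes_ZA\to A)$ is nilpotent. So $\operatorname{Spec}A\to\operatorname{Spec}Z$ is radicial. Being finite and surjective, it is a universal homeomorphism.

*Step 3: gluing.* By Step 2, the principal opens $V_z$ with $z\in Z$ form a basis of $V$. We have $\mathcal B(V_z)=B\otimes_ZZ_z$, which is Azumaya with centre $Z_z$. Thus the restriction of $U'$ to $|V|$ is $\operatorname{Spec}Z$, and $\mathcal B$ restricts to the sheaf associated with $B$. This proves assertions 2 and 3.

If $U=X$, then $X'=U'$ is separated and universally closed over $S$, because $X$ is so and $f$ is a universal homeomorphism. Hence $X'$ is proper. ∎

## 4. Proof of Theorem A

For any radicial datum, the right adjoint $G$ of $F$ is restriction of scalars along $f_*\mathcal O_X\to\mathcal B$. It is conservative and preserves colimits. By the Barr–Beck–Lurie theorem [Lu, Thm. 4.7.3.5], $D(X',\mathcal B)$ is the category of modules over the monad
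$$GF=\mathcal B\otimes_{\mathcal O_X}(-).$$
The kernel of this monad is $\mathcal B$, viewed as a sheaf on $X\times_{X'}X\subset X\times_SX$. It is flat over the first factor, and it is supported on the diagonal because $f$ is radicial. So it lies in $\mathcal E$, and its sheaf of rings is $\mathcal B$.

The next lemma is the usual nilpotence argument of descent theory; compare [Ma, §3].

**Lemma 4.1.** *Every $E\in D(X',\mathcal B)$ lies in the thick subcategory generated by the objects $F(N)$. If $E\in D^b_c$, objects $N\in D^b_c(X)$ suffice.*

*Proof.* By (1) and Morita theory, $f^*E\cong\mathcal W\otimes N$ for some $N$, which is in $D^b_c$ if $E$ is. Hence $E\otimes f_*\mathcal O_X\cong F(N)$.

The quotient $\mathcal V=f_*\mathcal O_X/\mathcal O_{X'}$ is a vector bundle, and the connecting map $\delta\colon\mathcal V[-1]\to\mathcal O_{X'}$ has cone $f_*\mathcal O_X$. So the cone of $E\otimes\delta^{\otimes m}$ is an iterated extension of shifts of the objects $E\otimes\mathcal V^{\otimes j}\otimes f_*\mathcal O_X$, for $0\le j<m$. Each of these is of the form $F(N)$.

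Now $\delta^{\otimes m}$ lies in $H^m(X',(\mathcal V^\vee)^{\otimes m})$. This group vanishes once $m$ is at least the number of opens in an affine cover of $X'$. For such $m$, the object $E$ is a direct summand of the cone. ∎

**(a) implies (b).** Take the datum of Proposition 3.2. The monads $T$ and $GF$ have the same sheaf of rings, so they are equivalent by (F4). Thus $D(X',\mathcal B)$ is the category of $T$-modules.

The standard comparison construction [Lu, §4.7.3] gives a functor $R'\colon D(Y)\to D(X',\mathcal B)$ with $GR'\simeq R$. Its left adjoint is the bar construction
$$\Psi(E)=\operatorname*{colim}_{[n]\in\Delta^{\mathrm{op}}}\ \Phi\,T^n\,G(E).$$
This functor is $S$-linear, preserves colimits, and satisfies $\Psi F\simeq\Phi$.

Applying $G$ to the unit $F(N)\to R'\Psi F(N)$ gives the equivalence $GF(N)\simeq T(N)$. Since $G$ is conservative, the unit of $\Psi\dashv R'$ is invertible on every $F(N)$. The objects on which it is invertible form a thick subcategory, so by Lemma 4.1 it is invertible everywhere. Hence $\Psi$ is fully faithful.

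If $K$ is $X$-perfect, then $\Phi$ preserves $D^b_c$, and so does $\Psi$ by Lemma 4.1.

**(b) implies (a).** Full faithfulness of $\Psi$ gives an equivalence of $S$-linear monads $T\simeq GF$. So $T$ has its kernel in $\mathcal E$, and $K$ is orthogonal by Proposition 2.4. By (1), the map $\theta$ is surjective on every affine open. Step 1 of Proposition 3.2 then shows that every point is simple.

**Uniqueness and degree.** For any factorization as in (b), the equivalence $T\simeq GF$ shows that $\mathcal O_X\to\mathcal B$ is the sheaf of rings attached to $T$. The scheme $X'$ is the space $|X|$ equipped with the centre of $\mathcal B$. So $\Phi$ determines the datum. The assertions about $r$ were proved at the end of Section 2. ∎

## 5. Proof of Theorem B

The converse follows from Theorem A, applied to the datum of degree $1$. For the direct statement, by (3) we must show that $r=1$.

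**Case (i).** The unit $k(x)\to M_x$ is nonzero, hence injective. Let $N$ be its cokernel, a sheaf of length $r-1$ supported at $x$. Apply $\operatorname{Hom}(k(x),-)$ and use (2). Since $x$ is simple, $\operatorname{Hom}(k(x),N)$ is the kernel of the map in (i). It vanishes, so $N=0$.

For the other cases, base change $f\colon U\to U'$ to the fibre over $s$. Let $A$ be either $\mathcal O_{X_s,x}$ or its completion. We obtain a Noetherian local subring $C\subset A$, with residue field $k$, such that $A$ is free of rank $r$ over $C$ and $\operatorname{Spec}A\to\operatorname{Spec}C$ is a universal homeomorphism.

For a prime $\mathfrak q\subset A$, put $\mathfrak q'=\mathfrak q\cap C$. Let $m(\mathfrak q)$ be the length of the local Artinian ring $A\otimes_C\kappa(\mathfrak q')$. Then
$$r=m(\mathfrak q)\,[\kappa(\mathfrak q):\kappa(\mathfrak q')],\tag{4}$$
and this field extension is purely inseparable. If $\mathfrak q$ is minimal, flatness gives
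$$\operatorname{length}A_{\mathfrak q}=m(\mathfrak q)\operatorname{length}C_{\mathfrak q'}.\tag{5}$$

**Case (ii).** Take $A=\mathcal O_{X_s,x}$. In characteristic zero, (4) says that $r=m(\mathfrak q)$. By (5), $r$ divides the multiplicity of every component through $x$. Hence $r=1$.

**Case (iv).** Take $A$ complete. Since $\tau$ is finite and $d\ge1$, the localization of $A$ at a minimal prime is a field. By (4) and (5), $r$ is a power of $p$.

We claim that $C$ is not regular. Suppose it is, and let $\mathfrak q\subset A$ be any prime. The module $A\otimes_CC/\mathfrak q'$ has a finite free resolution over $A$, so its class in $\overline G_0(A)$ is zero. Its support is $V(\mathfrak q)$, and its length at $\mathfrak q$ is $m(\mathfrak q)$. A prime filtration therefore expresses $m(\mathfrak q)[A/\mathfrak q]$ as an integer combination of classes $[A/\mathfrak q_1]$ with $\mathfrak q_1\supsetneq\mathfrak q$.

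By (4), each $m(\mathfrak q)$ is a power of $p$. Induction on $\dim A/\mathfrak q$ gives $\overline G_0(A)[1/p]=0$, contrary to the hypothesis. This proves the claim.

It follows that $\operatorname{Ext}^i_C(k,k)\ne0$ for all $i\geq 0$. Put $N=A\otimes_Ck$, a cyclic $A$-module of dimension $r$ over $k$. Flat base change gives an isomorphism of $A$-modules
$$\operatorname{Ext}^i_A(N,N)\cong\operatorname{Ext}^i_C(k,k)\otimes_kN.\tag{6}$$

The minimal free resolution of $N$ over $A$ is eventually given by a matrix factorization $\varphi\psi=\psi\varphi=g\cdot\mathrm{id}$ [E]. Differentiating these two equations shows that multiplication by $\partial_jg$ is null-homotopic in high degrees. So $\partial_jg$ annihilates $\operatorname{Ext}^i_A(N,N)$ for large $i$. By (6), it annihilates $N$.

Thus $N$ is a quotient of $A/(\partial_0g,\dots,\partial_dg)$, and $r\le\tau<p$. As $r$ is a power of $p$, we get $r=1$.

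**Case (iii).** Here $\widehat{\mathcal O}_{X_s,x}=A=k[[t_0,\dots,t_d]]/(g)$ for a nondegenerate quadratic form $g$. This ring is reduced, so (ii) applies if $p=0$. If $p>0$, then $\tau=1$, and by (iv) it suffices to check that $\overline G_0(A)[1/p]\ne0$.

For $d=1$ we have $A=k[[u,v]]/(uv)$. The difference of the ranks on the two branches is a surjection $\overline G_0(A)\to\mathbb Z$.

In general, $\overline G_0(A)$ is the Grothendieck group of the singularity category $D^b_c(A)/\operatorname{Perf}(A)$. For $p\ne2$, Knörrer periodicity [Kn] says that this category is unchanged on adding $uv$, in two new variables, to the equation. So for odd $d$ the group is that of the node. For even $d$ it is $\overline G_0(k[t]/(t^2))=\mathbb Z/2$. Both remain nonzero after inverting an odd prime. ∎

## 6. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Let $r=\deg f$. Choose an Azumaya algebra $\mathcal A$ of class $\alpha$ and an isomorphism $f^*\mathcal A\cong\mathcal End(\mathcal G)$. Put
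$$\mathcal B=\mathcal End_{\mathcal A}(f_*\mathcal G)^{\mathrm{op}},$$
with the map from $f_*\mathcal O_X$ given by multiplication on $\mathcal G$. Since $f_*\mathcal G$ is locally a projective generator for $\mathcal A$, the algebra $\mathcal B$ is Azumaya of class $\alpha$.

Étale locally on $X'$, write $f$ as $\operatorname{Spec}A\to\operatorname{Spec}Z$, with $\mathcal A=M_n(Z)$ and $\mathcal G=A^n$. Then $\mathcal B=\operatorname{End}_Z(A)^{\mathrm{op}}$. As a right $A$-module this is $A\otimes_Z\operatorname{Hom}_Z(A,Z)$, with $A$ acting on the first factor, so it is locally free of rank $r$. Hence $(f,\mathcal B)$ is a radicial datum.

Let $\pi\colon Y\to X'$ be the Severi–Brauer scheme of $\mathcal B$, so that $\pi^*\mathcal B\cong\mathcal End(\mathcal H)$ for a vector bundle $\mathcal H$. Define $\Psi$ as the composite
$$D(X',\mathcal B)\xrightarrow{\ \pi^*\ }D(Y,\pi^*\mathcal B)\simeq D(Y).$$
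It is fully faithful because $R\pi_*\mathcal O_Y=\mathcal O_{X'}$.

On $X\times_{X'}Y$, the pullbacks of $\mathcal W$ and $\mathcal H$ split the same Azumaya algebra. So $\mathcal W\cong\mathcal H\otimes\mathcal L$ there, as modules over that algebra, for a line bundle $\mathcal L$. By flat base change, $\Psi F$ is the integral functor whose kernel is $\mathcal L$ on $X\times_{X'}Y\subset X\times_SY$. This kernel is flat over both factors. By Theorem A it is strongly simple, with datum $(f,\mathcal B)$.

If $\deg f>1$, this functor is not fully faithful. Conversely, if $X$ has no such $f$ of degree greater than $1$, then Theorem A shows that every strongly simple kernel gives a fully faithful functor. ∎

*Proof of Corollary D.* (1) Regularity descends along faithfully flat maps, so $X'$ is a smooth curve. The purely inseparable map $f$ is therefore an iterated relative Frobenius. By Tsen's theorem, $\mathcal B\cong\mathcal End(\mathcal G)$ for a vector bundle $\mathcal G$. By (1), $\mathcal W\cong f^*\mathcal G\otimes\mathcal L$ for a line bundle $\mathcal L$. Thus $F(N)=\mathcal G\otimes f_*(\mathcal L\otimes N)$, and we take $\Psi_0=\Psi(\mathcal G\otimes-)$.

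(2) We adapt the argument of [Br]. Since $Y$ is smooth, $\Phi$ preserves perfect complexes. By Lemma 2.1, $R$ preserves $D^b_c$, and hence so does $R'$. Therefore $\mathcal C=\Psi(D^b_c(X',\mathcal B))$ is a nonzero right admissible subcategory of $D^b_c(Y)$.

Let $E\in\mathcal C^\perp$. Then $\operatorname{Hom}^*(K_x,E)=0$ for all $x$. Serre duality and the hypothesis give
$$\operatorname{Hom}^*(LE,k(x))=\operatorname{Hom}^*(E,K_x)=0 ,$$
where $L$ is the left adjoint of $\Phi$. As $LE$ is perfect, $LE=0$. So $\operatorname{Hom}^*(E,\Phi N)=0$ for all $N$, and $E\in{}^\perp\mathcal C$ by Lemma 4.1.

Thus $D^b_c(Y)$ is the orthogonal direct sum of $\mathcal C$ and $\mathcal C^\perp$. It is indecomposable because $Y$ is connected [Br, Ex. 3.2]. Hence $\mathcal C^\perp=0$. ∎

## 7. Examples

We work over an algebraically closed field.

**Plane cubics.** By Theorem B(iii), the original criterion holds on the nodal cubic in every characteristic. In characteristic $p$ it fails on smooth cubics, by Frobenius. It also fails on the cuspidal cubic $\operatorname{Spec}k[t^2,t^3]\cup\operatorname{Spec}k[t^{-1}]$, because $t^p$ defines a finite flat universal homeomorphism to $\mathbb P^1$. The cusp has $\tau=2$ for $p\ge5$, so the condition on $\overline G_0$ in B(iv) cannot be dropped.

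**Characteristic 2.** The quadric cone $z^2=xy$ in $\mathbb P^3$ is a finite flat radicial double cover of $\mathbb P^2$. So B(iii) is false for $p=d=2$.

**Nonreduced schemes.** The projection $X_0\times\operatorname{Spec}k[\varepsilon]/(\varepsilon^m)\to X_0$ is a finite flat universal homeomorphism of degree $m$. So the multiplicity condition in B(ii) cannot be dropped.

**The twist is necessary.** Let $X'$ be smooth and projective in characteristic $p$, with a nonzero $p$-torsion Brauer class $\alpha$; a supersingular K3 surface is an example. Write $X'=X^{(p)}$, and let $f\colon X\to X'$ be the relative Frobenius. Absolute Frobenius acts on the Brauer group as multiplication by $p$, so $f^*\alpha=0$. Theorem C gives a strongly simple kernel between smooth projective varieties whose datum has class $\alpha$. By uniqueness, Theorem A would be false without Brauer twists, even for smooth varieties.

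## References

Statement numbers in [GL], [HP] and [Sa] refer to the arXiv versions.

[A] M. Artin, *On Azumaya algebras and finite dimensional representations of rings*, J. Algebra 11 (1969).

[BFN] D. Ben-Zvi, J. Francis, D. Nadler, *Integral transforms and Drinfeld centers in derived algebraic geometry*, J. Amer. Math. Soc. 23 (2010).

[BO] A. Bondal, D. Orlov, *Semiorthogonal decomposition for algebraic varieties*, arXiv:alg-geom/9506012.

[Br] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999).

[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[GL] E. Guisado Villalgordo, P. Lank, *Relative Fourier–Mukai theory for algebraic spaces*, arXiv:2609.01298.

[GLMP] E. Guisado Villalgordo, P. Lank, K. Manali Rahul, N. Pavic, *Fiberwise criteria for Fourier–Mukai equivalences*, arXiv:2512.16503.

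[HLS07] D. Hernández Ruipérez, A. C. López Martín, F. Sancho de Salas, *Fourier–Mukai transforms for Gorenstein schemes*, Adv. Math. 211 (2007).

[HLS09] D. Hernández Ruipérez, A. C. López Martín, F. Sancho de Salas, *Relative integral functors for singular fibrations and singular partners*, J. Eur. Math. Soc. 11 (2009), 597–625; arXiv:math/0610319.

[HP] J. Hall, K. Priver, *A generalized Bondal–Orlov full faithfulness criterion for Deligne–Mumford stacks*, Selecta Math. 32 (2026); arXiv:2405.06229.

[Kn] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987).

[LM] A. C. López Martín, *Fully faithfulness criteria for quasi-projective schemes*, Collect. Math. 68 (2017).

[LP] B. Lim, A. Polishchuk, *Bondal–Orlov fully faithfulness criterion for Deligne–Mumford stacks*, arXiv:1910.00155.

[Lu] J. Lurie, *Higher Algebra*, 2017.

[Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

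[Pe] A. Perry, *Noncommutative homological projective duality*, Adv. Math. 350 (2019).

[Pr] C. Procesi, *On a theorem of M. Artin*, J. Algebra 22 (1972).

[Sa] F. Sancho de Salas, *Koszul complexes and fully faithful integral functors*, Bull. London Math. Soc. 41 (2009); arXiv:0712.0261.
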